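\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\Sh}{\mathcal S_h}
\newcommand{\PT}{\mathsf T}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\title[Unfiltered continuum limit for DNLS with memory]{Continuum limit for the unfiltered discrete NLS with memory effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

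\begin{abstract}
We study the discrete nonlinear Schr\"odinger equation with dispersion of order $\alpha$ and a Caputo time derivative of order $\beta$. Grande obtained a continuum limit for a filtered version of this model, in one dimension and for $\frac1\alpha+\frac1\beta<2$. We prove that the unfiltered model converges for every $\alpha>0$ and every $\beta\in[\frac12,1)$, in any dimension, on the whole space and on the torus. The convergence holds in the Sobolev space of the data and for as long as the limiting solution exists. For power-law interactions on the line and regular data, the error has exact order $h^{2-\alpha}$. On the torus the range of $\beta$ is optimal, since the limit fails for every $\beta<\frac12$. The main tool is a modified energy, which removes the loss of derivatives without using dispersion. We also extend Grande's theorem for the filtered model to all data in $H^s$, $s>\frac12$, with a stronger topology of convergence.
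\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Lattice Schr\"odinger equations with long-range coupling describe the transport of charge along DNA and similar molecules. When the spacing $h$ is small, one would like to replace the lattice by a PDE and to know the size of the resulting error. We consider this question for an evolution which remembers its past:
\begin{equation}\label{eq:disc}
i^\beta\pa_t^\beta u_h=A_hu_h+F(u_h),\qquad u_h|_{t=0}=f_h,\qquad F(u)=\pm|u|^{p-1}u .
\end{equation}
Here $p\geq3$ is an odd integer, $\beta\in(0,1)$, and $\pa_t^\beta=I^{1-\beta}\pa_t$ is the Caputo derivative, where
\[
I^\gamma g(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-\tau)^{\gamma-1}g(\tau)\,d\tau .
\]
The operator $i^\beta\pa_t^\beta$ was proposed by Naber \cite{Naber}. The basic example of $A_h$ is the power-law interaction
\begin{equation}\label{eq:power}
A_hu(x)=c_{d,\alpha}\,h^d\sum_{y\in h\Z^d\setminus\{x\}}\frac{u(x)-u(y)}{|x-y|^{d+\alpha}},\qquad 0<\alpha<2,
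\end{equation}
with $c_{d,\alpha}$ normalized so that the formal limit of \eqref{eq:disc} is
\begin{equation}\label{eq:cont}
i^\beta\pa_t^\beta u=(-\Delta)^{\alpha/2}u+F(u),\qquad u|_{t=0}=f .
\end{equation}

In the absence of memory ($\beta=1$), Kirkpatrick, Lenzmann and Staffilani \cite{KLS} proved weak convergence for a large class of interactions. Hong and Yang \cite{HY} obtained strong convergence with a rate. See \cite{CA,Choi,Chauleur} for higher dimensions, periodic lattices and higher Sobolev norms.

When $\beta<1$, the Duhamel operator loses
\[
\kappa:=\sigma-\alpha\quad\text{derivatives, where}\quad \sigma:=\alpha/\beta .
\]
Grande \cite{G19} compensated for this loss on $\R$ with the smoothing and maximal function estimates of Kenig, Ponce and Vega \cite{KPV91,KPV93}. This requires $\kappa<\frac{\sigma-1}2$, that is,
\begin{equation}\label{eq:old}
\frac1\alpha+\frac1\beta<2 .
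\end{equation}
The later work of Yang and Zhou \cite{YZ} is also restricted to $d=1$ when $\alpha<2$, and treats $\alpha>2$ by dispersive estimates.

On a lattice the smoothing effect fails, because the group velocity vanishes at the highest frequency. For this reason Grande \cite{G25} inserted the two-grid filter of Ignat and Zuazua \cite{IZ} into the equation, and studied
\begin{equation}\label{eq:filtered}
i^\beta\pa_t^\beta u_h=A_hu_h+\Pi_hR_hF(u_h),\qquad u_h|_{t=0}=\Pi_hf_{2h},
\end{equation}
with $d=1$ and $A_h$ as in \eqref{eq:power}. Here $R_h$ is restriction to $2h\Z$, $\Pi_h$ is linear interpolation from $2h\Z$ to $h\Z$, and $f_{2h}$ consists of the cell averages of $f$. Let $p_h$ denote piecewise linear interpolation, and let $s_0=\frac12-\frac1{2(p-1)}$. The main theorem of \cite{G25} states that if $\alpha\in(1,2)$, \eqref{eq:old} holds, and
\begin{equation}\label{eq:olddata}
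f\in H^{\tilde s}(\R),\qquad \max\{s_0+\kappa,\tfrac12\}<\tilde s<1,
\end{equation}
then $p_hu_h\to u$ in $L^\infty_TH^{s_0}$ for some $T>0$. To our knowledge this is the only continuum limit available for $\beta<1$.

That theorem leaves open whether the original model \eqref{eq:disc} converges, and whether \eqref{eq:old} and $d=1$ are needed. We answer these questions by using the structure of the nonlinearity in place of dispersion. The linearization of $F$ is $v\mapsto Vv+W\bar v$ with $V$ \emph{real}. The first term is symmetric and the second is non-resonant, so both can be absorbed into a correction of the energy. What remains is of order $\kappa-\alpha$, which is harmless precisely when $\beta\geq\frac12$.

\subsection{Statement of results}

Let $\X$ be $\R^d$ or $\T^d=(\R/2\pi\Z)^d$, and let $\X_h\subset\X$ be the lattice of mesh $h\in(0,1]$. In the periodic case we assume $\pi/h\in\mathbb N$. We take $A_h$ to be a Fourier multiplier whose symbol $\omega_h\geq0$ is defined for frequencies in $[-\frac\pi h,\frac\pi h)^d$, and we consider the following hypotheses:
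\begin{itemize}
\item[(H1)] $\omega_h$ is even, $\omega_h(0)=0$, and $1+\omega_h(\xi)\sim\jb\xi^\alpha$ uniformly in $h$;
\item[(H2)] $\omega_h(\xi)\to|\xi|^\alpha$ locally uniformly as $h\to0$;
\item[(H3)] $|\omega_h(\xi)-|\xi|^\alpha|\lesssim h^\mu\jb\xi^{\alpha+\mu}$ for some $\mu>0$.
\end{itemize}
The index $h=0$ refers to \eqref{eq:cont}, so that $\X_0=\X$ and $\omega_0(\xi)=|\xi|^\alpha$. We write $\Sh$ for band-limited (Shannon) interpolation from $\X_h$ to $\X$. Precise definitions are given in Section \ref{sec:defs}.

\begin{thm}\label{thm:lwp}
Let $d\geq1$, $\alpha>0$, $\beta\in[\frac12,1)$ and $s>\frac d2+\kappa$, and assume {\rm(H1)}. For every $\rho>0$ there is $T=T(\rho)>0$, with $T(\rho)\to\infty$ as $\rho\to0$, such that the following holds for all $h\geq0$. If $\norm{f_h}_{H^s_h}\leq\rho$, then \eqref{eq:disc} has a unique solution $u_h\in C([0,T],H^s_h)$, and
\[
\sup_{t\leq T}\norm{u_h(t)}_{H^s_h}\lesssim_\rho\norm{f_h}_{H^s_h}.
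\]
On this ball of data the solution map is continuous in $H^s_h$ and Lipschitz in $L^2_h$. All constants are independent of $h$.
\end{thm}

\begin{thm}[Continuum limit]\label{thm:main}
In the setting of Theorem \ref{thm:lwp}, assume also {\rm(H2)}. Let $u\in C([0,T],H^s(\X))$ solve \eqref{eq:cont}, where $T<\infty$ is arbitrary, and suppose that $\Sh f_h\to f$ in $H^s$. Then the solution of \eqref{eq:disc} exists on $[0,T]$ for all small $h$, and
\[
\Sh u_h\xrightarrow{\ h\to0\ }u\qquad\text{in }C([0,T],H^s(\X)).
\]
If {\rm(H3)} holds, then for small $h$
\begin{equation}\label{eq:rate}
\sup_{t\leq T}\norm{\Sh u_h(t)-u(t)}_{L^2}\lesssim\norm{\Sh f_h-f}_{L^2}+h^{\mu\min\{1,\frac s{\sigma+\mu}\}} .
\end{equation}
\end{thm}

\begin{rk}
The operator \eqref{eq:power} satisfies {\rm(H1)--(H3)} with $\mu=2-\alpha$ (Lemma \ref{lem:w}), and the nearest-neighbor Laplacian satisfies them with $\alpha=\mu=2$. No smoothness of $\omega_h$ is required. In particular {\rm(H1)--(H2)} cover the general kernels of \cite{KLS} with $d=1$ and $\alpha<2$, for which the rescaled symbol is continuous, positive away from the origin, and asymptotic to $|\xi|^\alpha$ at the origin. These kernels were out of reach of the method of \cite{G25}.
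\end{rk}

\begin{cor}\label{cor:sharp}
Let $\X=\R$, $\alpha\in(1,2)$, $\beta\in[\frac12,1)$, $s>\frac12+\kappa$, and let $A_h$ be given by \eqref{eq:power}. Let $u\in C([0,T],H^s)$ solve \eqref{eq:cont}, and take $f_h(x)=\frac1h\int_x^{x+h}f$. Then $p_hu_h\to u$ in $C([0,T],H^r)$ whenever $r\leq s$ and $r<\frac32$, and for small $h$
\[
\sup_{t\leq T}\norm{p_hu_h(t)-u(t)}_{L^2}\lesssim h^{(2-\alpha)\min\{1,\frac s{2+\kappa}\}} .
\]
If $s\geq2+\kappa$ and $f\neq0$, the left-hand side is comparable to $h^{2-\alpha}$.
\end{cor}

Our next result shows that the condition $\beta\geq\frac12$ cannot be relaxed.

\begin{thm}[Instability]\label{thm:inst}
Let $\X=\T^d$, $\alpha>0$ and $\beta\in(0,\frac12)$, and assume {\rm(H1)}. Let $u$ be the spatially constant solution of \eqref{eq:cont} with $f=1$. There exist $\delta>0$, times $t_h\to0$, and numbers $\epsilon_h=O(h^\infty)$ such that, for small $h$, the solution of \eqref{eq:disc} with $f_h=1+\epsilon_h(-1)^{x_1/h}$ exists on $[0,t_h]$ and
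\[
\norm{\Sh u_h(t_h)-u(t_h)}_{L^2}\geq\delta .
\]
\end{thm}

Here $\Sh f_h\to f$ in every Sobolev space, yet the solutions do not converge in $C([0,T],L^2)$ for any $T>0$.

\begin{rk}
The threshold can be predicted by freezing coefficients. For constants $a>0$ and $W$, the equation $i^\beta\pa_t^\beta v=av+W\bar v$ has modes whose growth rate is asymptotic to $\frac1{2\beta}\cot(\frac{\pi\beta}2)|W|^2a^{1/\beta-2}$ as $a\to\infty$. This is bounded exactly when $\beta\geq\frac12$. We make no claim about $\beta<\frac12$ on $\R^d$, where waves may leave the region in which $W\neq0$.
\end{rk}

In the range \eqref{eq:old}, Theorem \ref{thm:main} asks for slightly more regularity than \eqref{eq:olddata}, by at most $\frac1{2(p-1)}$ derivatives. For the filtered model we can go below \eqref{eq:olddata}.

\begin{thm}[Filtered model]\label{thm:filtered}
Let $\X=\R$, $\alpha\in(1,2)$ and $\beta\in(0,1)$, assume \eqref{eq:old}, and let $A_h$ be given by \eqref{eq:power}. Let $\frac12<s<\frac32-\kappa$ and $f\in H^s(\R)$. There is $T=T(\norm f_{H^s})>0$ such that the solutions of \eqref{eq:filtered} exist on $[0,T]$, and $p_hu_h\to u$ in $C([0,T],H^s)$, where $u$ is the solution of \eqref{eq:cont} constructed in \cite{G19}.
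\end{thm}

\begin{rk}
Condition \eqref{eq:old} gives $\kappa<\alpha-1<1$, so $s$ can always be taken arbitrarily close to $\frac12$. Since $s_0<\frac12$, Theorem \ref{thm:filtered} contains the continuum limit of \cite{G25}, for a larger class of data and in a stronger norm.
\end{rk}

Several of our tools are borrowed. Paraproducts are due to Bony \cite{Bony}. Normal form corrections of the energy go back to Shatah \cite{Shatah} and to Hunter, Ifrim, Tataru and Wong \cite{HITW}; see \cite{KO} for a recent use of the non-resonance of the conjugate term. Modified energies and Shannon interpolation were used on lattices, for $\beta=1$, in \cite{Bernier,Chauleur}. Averaging a coefficient over a frequency-dependent time scale is an idea of Colombini, De Giorgi and Spagnolo \cite{CDS}. We control Fourier tails by weights, as Koch and Tzvetkov do in \cite{KT}. The proof of Theorem \ref{thm:inst} uses the frequency-domain positivity of Volterra kernels \cite{NS}, and that of Theorem \ref{thm:filtered} follows the functional framework of \cite{KPV93,G19,G25}.

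\subsection{Outline}

Section \ref{sec:linear} contains the energy estimate for the linear equation. Section \ref{sec:lwp} derives bounds for \eqref{eq:disc} that are uniform in $h$. In Section \ref{sec:limit} we complete the proof of Theorem \ref{thm:lwp} and prove Theorem \ref{thm:main} and Corollary \ref{cor:sharp}. Theorems \ref{thm:inst} and \ref{thm:filtered} are proved in Sections \ref{sec:inst} and \ref{sec:filtered}.

\subsection{Notation}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of $h$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. We set $\jb\xi=1+|\xi|$, and $q(D)$ is the Fourier multiplier with symbol $q$. An equation $i^\beta\pa_t^\beta v=G$ is always understood in the integrated form $v=v(0)+i^{-\beta}I^\beta G$. The following parameters are used throughout:
\begin{itemize}
\item $\sigma=\alpha/\beta$, the effective order of the dispersion;
\item $\nu=\frac1\beta-1$, so that $\beta\geq\frac12$ means $\nu\leq1$;
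\item $\kappa=\sigma-\alpha=\alpha\nu$, the loss of derivatives.
\end{itemize}

\section{The linear equation}\label{sec:linear}

\subsection{Definitions on the lattice}\label{sec:defs}

Frequencies range over $\R^d$ if $\X=\R^d$, and over $\Z^d$ if $\X=\T^d$. In the second case $d\xi$ is counting measure. Let $B_h$ be the set of frequencies in $[-\frac\pi h,\frac\pi h)^d$, and let $B_0$ be the set of all frequencies. For $g:\X_h\to\mathbb C$ we put
\[
\hat g(\xi)=\Big(\frac h{2\pi}\Big)^d\sum_{x\in\X_h}g(x)e^{-ix\cdot\xi},\qquad \Sh g(x)=\int_{B_h}\hat g(\xi)e^{ix\cdot\xi}\,d\xi\quad(x\in\X),
\]
and we normalize the Fourier transform on $\X$ in the corresponding way. When working on $\X_h$, we add frequencies modulo $\frac{2\pi}h\Z^d$, and $|\xi|$ is the length of the representative in $B_h$. Products then correspond to convolutions, $|-\xi|=|\xi|$, and $|\xi+\eta|\leq|\xi|+|\eta|$. Define
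\[
\norm g_{H^s_h}=\norm{\jb\xi^s\hat g}_{L^2(B_h)},\qquad \norm g_{\A^r}=\norm{\jb\xi^r\hat g}_{L^1(B_h)} .
\]
In $\A^r$ we allow $\hat g$ to contain a point mass at the origin, so that constants belong to $\A^r$. The map $\Sh$ preserves these norms, and we often omit the index $h$. By the Young and Cauchy--Schwarz inequalities, $\A^r$ is an algebra for $r\geq0$. Likewise, for $s>\frac d2+\kappa$, the space $H^s$ is an algebra contained in $\A^\kappa$. The constants are uniform in $h$.

The symbol of \eqref{eq:power} is $\omega_h(\xi)=h^{-\alpha}w(h\xi)$, where
\[
w(\theta)=c_{d,\alpha}\sum_{n\neq0}\frac{1-\cos n\cdot\theta}{|n|^{d+\alpha}},\qquad\text{while}\qquad |\theta|^\alpha=c_{d,\alpha}\int_{\R^d}\frac{1-\cos y\cdot\theta}{|y|^{d+\alpha}}\,dy .
\]

\begin{lem}\label{lem:w}
\begin{enumerate}
\item[(i)] For $\alpha\in(0,2)$, the operator \eqref{eq:power} satisfies {\rm(H1)--(H3)} with $\mu=2-\alpha$.
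\item[(ii)] Let $d=1$ and $\alpha\in(1,2)$. Then $w=|\theta|^\alpha+w_0$, where $w_0$ is smooth and even on $(-2\pi,2\pi)$, $w_0(0)=0$ and $w_0''(0)<0$. Moreover $w''(\pi)<0$, and on $(0,\pi)$ we have $w'''<0$ and $w'(\theta)\sim\theta^{\alpha-1}(\pi-\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $|y|\geq\frac12$, the second $y$-derivatives of the integrand above are $O(|\theta|^2|y|^{-d-\alpha})$. The unit cube centered at the origin contributes $O(|\theta|^2)$ to the integral. The midpoint rule on the other unit cubes then gives $w(\theta)=|\theta|^\alpha+O(|\theta|^2)$. This proves (H2) and (H3). It also proves (H1), since $w$ is continuous and positive on $[-\pi,\pi]^d\setminus\{0\}$.

(ii) The distribution $(|\theta|^\alpha)''''$ is integrable at infinity. Its periodization has Fourier coefficients $-c_{1,\alpha}|n|^{3-\alpha}$, and therefore equals $w''''$. Hence
\[
w_0''''(\theta)=\alpha(\alpha-1)(\alpha-2)(\alpha-3)\sum_{k\neq0}|\theta+2\pi k|^{\alpha-4}>0\quad\text{on }(-2\pi,2\pi),
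\]
and $w''''>0$ on $(0,2\pi)$. By symmetry $w'(\pi)=w'''(\pi)=0$, so $w'''<0$ on $(0,\pi)$. Thus $w'$ is strictly concave on $[0,\pi]$ and vanishes at both ends. This gives $w''(\pi)<0$ and the claim about $w'$. Finally, $w_0''$ is even and convex, so $w_0''(0)\leq w_0''(\pi)<w''(\pi)<0$.
\end{proof}

\subsection{Oscillatory part and memory part}

We use the classical splitting of the Mittag-Leffler functions into a residue and an integral along a cut. It was applied to \eqref{eq:cont} in \cite{YZ}.

\begin{lem}\label{lem:split}
Let $\beta\in(0,1)$, $a>0$ and $G\in C([0,T])$. The solution of the scalar equation $i^\beta\pa_t^\beta v=av+G$ is $v=z+y$, where
\begin{gather}
i\pa_tz=a^{1+\nu}z+\tfrac1\beta a^\nu G,\qquad z(0)=\tfrac1\beta v(0),\label{eq:z}\\
y(t)=K_0(t,a)v(0)+\int_0^tK_1(t-\tau,a)G(\tau)\,d\tau .\label{eq:y}
\end{gather}
The kernels have the form $K_j(t,a)=\int_0^\infty e^{-\lambda t}k_j(\lambda,a)\,d\lambda$, with
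\begin{equation}\label{eq:dens}
|k_0|\lesssim\frac{a\lambda^{\beta-1}}{(\lambda^\beta+a)^2},\qquad |k_1|\lesssim\frac{\lambda^\beta}{(\lambda^\beta+a)^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:K}
|K_0|\lesssim\frac1{1+at^\beta},\qquad |K_1|\lesssim\frac{t^{\beta-1}}{(1+at^\beta)^2},\qquad \int_0^\infty|K_1(t,a)|\,dt\lesssim\frac1a .
\end{equation}
\end{lem}

\begin{proof}
Let $P(\zeta)=(i^\beta\zeta^\beta-a)^{-1}$. After taking Laplace transforms, the multiplier acting on $G$ is $P$, and the one acting on $v(0)$ is $\zeta^{-1}(1+aP)$. In $\mathbb C\setminus(-\infty,0]$ both have a single pole, at $\zeta=-ia^{1/\beta}$. The residues are $-\frac i\beta a^\nu$ and $\frac1\beta$, respectively, and they produce $z$.

We fold the rest of the inversion contour onto the negative axis. On its two sides $1/P$ equals $\lambda^\beta e^{-i\pi\beta/2}-a$ and $\lambda^\beta e^{3i\pi\beta/2}-a$, where $\lambda=|\zeta|$. Both have modulus comparable to $\lambda^\beta+a$, and their difference is $O(\lambda^\beta)$. The jumps of the two multipliers thus satisfy \eqref{eq:dens}, and \eqref{eq:K} follows by integration.
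\end{proof}

\subsection{Energy estimate}

In this subsection $h\geq0$, $\beta\in[\frac12,1)$, and $a(\xi)=1+\omega_h(\xi)$. A $C^1$ function $m:[1,\infty)\to(0,\infty)$ is \emph{admissible}, with constant $k$, if $a|m'(a)|\leq k\,m(a)$. We write
\[
\norm v_m=\norm{m(a(\xi))\hat v}_{L^2},\qquad m^+(a)=a^\nu m(a).
\]
Let $\chi(\xi,\eta)$ be the indicator function of the set $|\xi-\eta|\leq\frac14\min\{\jb\xi,\jb\eta\}$, and define
\[
\widehat{\PT_Vv}(\xi)=\int\chi(\xi,\eta)\hat V(\xi-\eta)\hat v(\eta)\,d\eta .
\]
Note that $\PT_1v=v$. On the support of $\chi$ we have $a(\xi)\sim a(\eta)$, so that
\begin{equation}\label{eq:para}
\norm{\PT_Vv}_m\lesssim\norm V_{\A^0}\norm v_m
\end{equation}
for every admissible $m$. The next proposition is the key estimate of the paper.

\begin{prop}\label{prop:energy}
Let $m$ be admissible with constant $k$. Let $V,W:[0,T]\to\A^0$, with $V$ real-valued, satisfy
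\begin{equation}\label{eq:coef}
\norm{V(t)}_{\A^0}\leq M,\qquad \norm{V(t)-V(t')}_{\A^0}\leq M|t-t'|^{1-\beta},
\end{equation}
and the same bounds for $W$. Suppose that $v,g\in C([0,T],L^2)$ and
\[
i^\beta\pa_t^\beta v=(1+A_h)v+\PT_Vv+\PT_W\bar v+g .
\]
Then, for $t\leq T$,
\begin{equation}\label{eq:energy}
\norm{v(t)}_m\leq(C_0+C_1t^{1/4})\norm{v(0)}_m+C_1\Big(\int_0^t\norm{g(\tau)}_{m^+}^4\,d\tau\Big)^{1/4}.
\end{equation}
Apart from the fixed parameters, $C_0$ depends only on $k$, and $C_1$ depends only on $k$, $M$ and an upper bound for $T$.
\end{prop}

\begin{proof}
The weight $m(a)(1+\epsilon a)^{-k-3}$ is admissible with constant $2k+3$ and increases to $m$ as $\epsilon\to0$. We may therefore assume that $m(a)=O(a^{-3})$. This makes all the integrals below absolutely convergent and justifies the differentiations. The constants $C_0$ and $C_1$ may change from line to line.

Let $G=\PT_Vv+\PT_W\bar v+g$. Apply Lemma \ref{lem:split} at each frequency, and write $v=z+y$. Set
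\[
Q(t)=\Big(\int_0^t\big(\norm v_m+\norm g_{m^+}\big)^4\,d\tau\Big)^{1/4}.
\]
By \eqref{eq:para}, $\norm G_m\leq C_1(\norm v_m+\norm g_{m^+})$.

{\bf Step 1: The memory part.} Since $\nu\leq1$, the bounds \eqref{eq:K} give $a^\nu|K_0|\lesssim t^{\beta-1}$ and $a^\nu\int|K_1|\,dt\lesssim1$. By Young's inequality in time at each frequency, convolution with $K_1$ is bounded from $L^2((0,t),\norm\cdot_m)$ to $L^2((0,t),\norm\cdot_{m^+})$. We also have $|K_1|\lesssim t^{\beta-1}\in L^{4/3}(0,T)$. Hence
\begin{equation}\label{eq:ybound}
\norm{y(t)}_m\leq C_0\norm{v(0)}_m+C_1Q(t),\qquad \int_0^t\norm y_{m^+}\,d\tau\leq C_1t^\beta\norm{v(0)}_m+C_1Q(t).
\end{equation}

{\bf Step 2: The terms that lose derivatives.} We abbreviate $a=a(\xi)$, $a'=a(\eta)$ and $\psi(a)=a^\nu m(a)^2$. For dyadic $\Lambda$, let $\chi_\Lambda$ be the restriction of $\chi$ to the set $\Lambda\leq a+a'<2\Lambda$. It is symmetric in $(\xi,\eta)$, and $a\sim a'\sim\Lambda$ on its support. Define
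\begin{align*}
\mathcal B_\Lambda[n,V]&=\iint\chi_\Lambda\,n(\xi,\eta)\,\hat V(\xi-\eta)\,\hat z(\eta)\,\overline{\hat z(\xi)}\,d\eta\,d\xi,\\
\mathcal B^*_\Lambda[n,W]&=\iint\chi_\Lambda\,n(\xi,\eta)\,\hat W(\xi-\eta)\,\overline{\hat z(-\eta)}\,\overline{\hat z(\xi)}\,d\eta\,d\xi .
\end{align*}
If $|n|\lesssim\Lambda^jm(a)m(a')$ on the support of $\chi_\Lambda$, then Young's inequality gives
\begin{equation}\label{eq:bil}
|\mathcal B_\Lambda[n,V]|\lesssim\Lambda^j\norm V_{\A^0}\norm{\mathbf 1_{a\sim\Lambda}(D)z}_m^2 .
\end{equation}
The same holds for $\mathcal B^*_\Lambda$, and for the corresponding forms with two different arguments. The regions $a\sim\Lambda$ have bounded overlap, so these bounds can be summed in $\Lambda$.

Extend $V$ by $V(0)$ for $t<0$, and let $V_\Lambda(t)$ be its average over $[t-\Lambda^{-1/\beta},t]$. Define $W_\Lambda$ in the same way. By \eqref{eq:coef},
\begin{equation}\label{eq:moll}
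\norm{V_\Lambda}_{\A^0}\leq M,\qquad \norm{V-V_\Lambda}_{\A^0}\leq M\Lambda^{-\nu},\qquad \norm{\pa_tV_\Lambda}_{\A^0}\leq M\Lambda .
\end{equation}
Let $\Lambda_0$ be a constant depending on $k$ and $M$, to be fixed below. Put
\[
\mathcal R=\norm z_m\big(\norm v_m+\norm y_{m^+}+\norm g_{m^+}\big),
\]
and note that $\norm z_m^2\leq\mathcal R$. From \eqref{eq:z} we obtain
\begin{equation}\label{eq:dz}
\frac d{dt}\norm z_m^2=\frac2\beta\im\int\psi(a)\,\hat G\,\overline{\hat z}\,d\xi
=\frac2\beta\sum_{\Lambda\geq\Lambda_0}\im\big(\mathcal B_\Lambda[\psi(a),V_\Lambda]+\mathcal B^*_\Lambda[\psi(a),W_\Lambda]\big)+O(C_1\mathcal R).
\end{equation}
Indeed, $\PT_Vy+\PT_W\bar y+g$ contributes $O(C_1\mathcal R)$ by \eqref{eq:para} with the weight $m^+$. The blocks $\Lambda<\Lambda_0$, and the differences $V-V_\Lambda$ and $W-W_\Lambda$, are controlled by \eqref{eq:bil} with $j=\nu$ and by \eqref{eq:moll}.

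{\bf Step 3: The correction.} Consider the symbols
\[
n_1=\frac{\psi(a)-\psi(a')}{a^{1+\nu}-a'^{\,1+\nu}},\qquad n_2=\frac{2\psi(a)}{a^{1+\nu}+a'^{\,1+\nu}},
\]
with $n_1=0$ when $a=a'$. By the mean value theorem, $|n_1|+|n_2|\lesssim\Lambda^{-1}m(a)m(a')$ on the support of $\chi_\Lambda$. Define
\[
E=\norm z_m^2+\frac1\beta\sum_{\Lambda\geq\Lambda_0}\re\big(\mathcal B_\Lambda[n_1,V_\Lambda]+\mathcal B^*_\Lambda[n_2,W_\Lambda]\big).
\]
By \eqref{eq:bil}, the sum is $O(M\Lambda_0^{-1}\norm z_m^2)$. We fix $\Lambda_0$ so that $\frac12\norm z_m^2\leq E\leq2\norm z_m^2$.

Differentiating the sum produces three kinds of terms. When the derivative falls on $V_\Lambda$ or $W_\Lambda$, the factor $\Lambda$ in \eqref{eq:moll} is cancelled by the size of $n_1$ and $n_2$, and we get $O(C_1\mathcal R)$. The forcing term $a^\nu\hat G$ in \eqref{eq:z} comes with a factor $\Lambda^{\nu-1}\lesssim1$, so it contributes $O(M\norm z_m\norm G_m)=O(C_1\mathcal R)$. Since $a$ is even, the linear term in \eqref{eq:z} contributes
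\[
\frac1\beta\sum_{\Lambda\geq\Lambda_0}\re\big(i\,\mathcal B_\Lambda[\psi(a)-\psi(a'),V_\Lambda]+2i\,\mathcal B^*_\Lambda[\psi(a),W_\Lambda]\big).
\]
Because $V_\Lambda$ is real and $\chi_\Lambda$ is symmetric, $\mathcal B_\Lambda[\psi(a'),V_\Lambda]$ is the complex conjugate of $\mathcal B_\Lambda[\psi(a),V_\Lambda]$. The last display therefore cancels the sum in \eqref{eq:dz}. We conclude that $|E'|\leq C_1\mathcal R$.

{\bf Step 4: Conclusion.} Integrating this inequality for $E^{1/2}$ and using \eqref{eq:ybound}, we find
\[
\norm{v(t)}_m\leq(C_0+C_1t^\beta)\norm{v(0)}_m+C_1Q(t).
\]
Gronwall's inequality, applied to the fourth power, shows that
\[
\norm{v(t)}_m\leq C_1\norm{v(0)}_m+C_1\Big(\int_0^t\norm g_{m^+}^4\,d\tau\Big)^{1/4}.
\]
Substituting this bound into $Q(t)$ gives \eqref{eq:energy}.
\end{proof}

\section{Lwp of the discrete model}\label{sec:lwp}

In this section and the next, the assumptions of Theorem \ref{thm:lwp} are in force. We let $\mathcal K_h(R,T)$ be the set of $u\in C([0,T],H^s_h)$ such that
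\[
\norm{u(t)}_{H^s}\leq R,\qquad \norm{u(t)-u(t')}_{\A^0}\leq R|t-t'|^{1-\beta}.
\]
Polynomials in such functions and their conjugates satisfy \eqref{eq:coef} with $M=M(R)$, and they are bounded in $\A^\kappa$. The derivatives
\[
F_z(u)=\pm\tfrac{p+1}2|u|^{p-1},\qquad F_{\bar z}(u)=\pm\tfrac{p-1}2|u|^{p-3}u^2
\]
are such polynomials, and the first one is real.

\begin{lem}\label{lem:holder}
Let $h\geq0$, and let $u\in C([0,T],H^s_h)$ be a solution with $\norm{u(t)}_{H^s}\leq R$. Then $u\in\mathcal K_h(R',T)$, where $R'$ depends only on $R$.
\end{lem}

\begin{proof}
It suffices to consider $\tau=|t-t'|\leq1$. Put $N=\tau^{-1/\sigma}$. The frequencies $|\xi|>N$ contribute $O(N^{-\kappa})$ to the $\A^0$ norm. On $|\xi|\leq N$, the $\A^0$ norm of $A_hu+F(u)$ is $O(N^{\alpha-\kappa})$, because $\kappa\leq\alpha$. Since $I^\beta$ maps bounded functions to $\beta$-H\"older functions,
\[
\norm{u(t)-u(t')}_{\A^0}\lesssim_R\tau^\beta N^{\alpha-\kappa}+N^{-\kappa}=2\tau^{1-\beta}.\qedhere
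\]
\end{proof}

\begin{prop}\label{prop:apriori}
Let $u$ be as in Lemma \ref{lem:holder}, and let $m$ be admissible and nondecreasing. Then
\begin{equation}\label{eq:apriori}
\norm{u(t)}_m\leq(C_0+C_1t^{1/4})\norm{u(0)}_m ,
\end{equation}
where $C_0$ depends on $k$, and $C_1$ depends on $k$, $R$ and an upper bound for $T$.
\end{prop}

\begin{proof}
Replacing $m$ by $m/(1+\epsilon m)$, we may assume that $m$ is bounded. The function $u$ solves the equation of Proposition \ref{prop:energy} with
\[
V=F_z(u)-1,\qquad W=F_{\bar z}(u),\qquad g=F(u)-\PT_{F_z(u)}u-\PT_{F_{\bar z}(u)}\bar u .
\]
The remainder $g$ is a $p$-linear expression in $u$ and $\bar u$. Up to a sign, its symbol is $1-\sum_j\chi(\xi,\xi_j)$, where $\xi=\xi_1+\dots+\xi_p$.

Order the frequencies so that $\jb{\xi_1}\geq\jb{\xi_2}\geq\cdots$. If $\jb{\xi_1}/\jb{\xi_2}$ is large, then $\chi(\xi,\xi_1)=1$ and all other terms of the sum are zero, so the symbol vanishes. Otherwise $m^+(a(\xi))\lesssim m(a(\xi_1))\jb{\xi_2}^\kappa$. Young's inequality gives
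\[
\norm g_{m^+}\lesssim\norm u_{\A^\kappa}^{p-1}\norm u_m .
\]
We insert this in \eqref{eq:energy} and apply Gronwall's inequality as in Step 4 above.
\end{proof}

The choice $m(a)=a^{s/\alpha}$ bounds the $H^s$ norm. The choice $m(a)=a^{s/\alpha+1}/(a+N^\alpha)$, whose constant does not depend on $N\geq1$, bounds the tails:
\begin{equation}\label{eq:tail}
\sup_{t\leq T}\norm{\mathbf 1_{|\xi|\geq N}(D)u(t)}_{H^s}\lesssim_{R,T}\tau_N(u(0)),\qquad \tau_N(f):=\norm{\min\{1,\jb\xi/N\}^\alpha\jb\xi^s\hat f}_{L^2}.
\end{equation}
Note that $\tau_N(f)\to0$ as $N\to\infty$, uniformly for $f$ in a compact subset of $H^s$.

\begin{proof}[Proof of Theorem \ref{thm:lwp}: existence for $h>0$]
For fixed $h$, the map $u\mapsto A_hu+F(u)$ is Lipschitz on bounded subsets of $H^s_h$. If we truncate it outside a ball, Picard iteration gives a unique global solution. Hence \eqref{eq:disc} has a unique solution, which can be continued for as long as its norm stays bounded.

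Take $C_0\geq1$ and $C_1$ from the $H^s$ version of \eqref{eq:apriori} with $R=3C_0\rho$, and choose $T\leq1$ such that $C_1T^{1/4}\leq C_0$. As long as $t\leq T$ and the norm has not exceeded $R$, it is in fact at most $2C_0\rho$. By continuity the solution exists on $[0,T]$ and obeys the stated bound. Similarly, for any given $T$, the same argument with $R=1$ applies as soon as $(C_0+C_1T^{1/4})\rho<1$. Thus $T(\rho)\to\infty$ as $\rho\to0$.
\end{proof}

\section{Continuum limit}\label{sec:limit}

\subsection{General strategy}

We regard $U_h=\Sh u_h$ as an approximate solution of \eqref{eq:cont}. The error in the equation is small at low frequencies, so we compare $U_h$ with $u$ using a weight that decays beyond some frequency $N$. The remaining frequencies cost $N^{-s}$ in $L^2$. Convergence in $H^s$ then follows from \eqref{eq:tail}.

\subsection{Interpolation}

For $G\in H^s(\X)$ with $s>\frac d2$, let $\mathcal I_hG=\Sh(G|_{\X_h})$. Then
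\[
\widehat{\mathcal I_hG}(\xi)=\mathbf 1_{B_h}(\xi)\sum_{k\in\Z^d}\hat G(\xi+2\pi k/h).
\]
On $B_h$ we have $\sum_{k\neq0}\jb{\xi+2\pi k/h}^{-2s}\lesssim h^{2s}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:alias}
\norm{\mathcal I_hG-G}_{H^r}\lesssim h^{s-r}\norm{\mathbf 1_{B_h^c}(D)G}_{H^s},\qquad 0\leq r\leq s .
\end{equation}

Now let $\X=\R$. The cell averages of $f$ are the samples of $\mathcal M_hf(x)=\frac1h\int_x^{x+h}f$. The symbol of $\mathcal M_h$ is bounded and equals $1+O(h|\xi|)$. Hence the cell averages satisfy
\begin{equation}\label{eq:data}
\Sh f_h\to f\ \text{ in }H^s,\qquad \norm{\Sh f_h-f}_{L^2}\lesssim h^{\min\{1,s\}}\norm f_{H^s}.
\end{equation}
The Fourier transform of $p_hg$ is the periodic extension of $\hat g$ multiplied by $\sin^2(h\xi/2)/(h\xi/2)^2$. For $\xi\in B_h$, this factor is $1+O(h^2\xi^2)$ at the point $\xi$, and $O(h^2\xi^2k^{-2})$ at the point $\xi+2\pi k/h$, $k\neq0$. Summing in $k$, we get
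\begin{equation}\label{eq:ph}
\norm{p_hg-\Sh g}_{H^r}\lesssim\norm{(h|\xi|)^{2-r}\jb\xi^r\hat g}_{L^2(B_h)},\qquad 0\leq r<\tfrac32 .
\end{equation}
In particular, if $\Sh u_h$ converges in $C([0,T],H^r)$, then $p_hu_h$ converges there to the same limit.

\subsection{Comparison estimates}

Fix $\ell>\sigma$, and for $N\geq1$ define
\[
\norm e_{(N)}=\sup_{t\leq T}\norm{\jb{\xi/N}^{-\ell}\jb\xi^\kappa\hat e(t)}_{L^2}.
\]

\begin{prop}\label{prop:stab}
Let $h\geq0$, and let $u_1,u_2\in\mathcal K_h(R,T)$ satisfy $i^\beta\pa_t^\beta u_j=A_hu_j+F(u_j)+e_j$, with $e_j\in C([0,T],L^2)$. Then, for every $N\geq1$,
\[
\sup_{t\leq T}\norm{u_1-u_2}_{L^2}\lesssim_{R,T}\norm{u_1(0)-u_2(0)}_{L^2}+N^{-s}+\norm{e_1-e_2}_{(N)} .
\]
\end{prop}

\begin{proof}
Let $v=u_1-u_2$ and
\[
V=\int_0^1F_z(u_2+\theta v)\,d\theta-1,\qquad W=\int_0^1F_{\bar z}(u_2+\theta v)\,d\theta .
\]
Then $v$ solves the equation of Proposition \ref{prop:energy} with $g=g_0+e_1-e_2$, where $g_0=(V-\PT_V)v+(W-\PT_W)\bar v$. Off the support of $\chi$ we have $\jb\xi\leq5|\xi-\eta|$. Therefore
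\[
\norm{g_0}_{H^\kappa}\lesssim(\norm V_{\A^\kappa}+\norm W_{\A^\kappa})\norm v_{L^2}\lesssim_R\norm v_{L^2}.
\]
Take $m(a)=(1+aN^{-\alpha})^{-\ell/\alpha}$, which is admissible uniformly in $N$ and comparable to $\jb{\xi/N}^{-\ell}$. We have $\norm v_{L^2}\lesssim\norm v_m+RN^{-s}$, so \eqref{eq:energy} yields
\[
\norm{v(t)}_{L^2}\lesssim\norm{v(0)}_{L^2}+N^{-s}+\norm{e_1-e_2}_{(N)}+\Big(\int_0^t\norm v_{L^2}^4\,d\tau\Big)^{1/4}.
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:cons}
Let $h>0$, and let $u_h$ solve \eqref{eq:disc} on $[0,T]$ with $\norm{u_h(t)}_{H^s}\leq R$. Then $U_h=\Sh u_h$ belongs to $\mathcal K_0(R',T)$ and solves \eqref{eq:cont} with the additional forcing $e'_h+e''_h$, where
\[
e_h'=(\omega_h(D)-|D|^\alpha)U_h,\qquad e_h''=\mathcal I_hF(U_h)-F(U_h).
\]
With constants depending on $R$, we have $\norm{e''_h(t)}_{L^2}\lesssim h^s$ and
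\begin{align}
\norm{e'_h}_{(N)}&\lesssim\sup_{\xi\in B_h}\jb{\xi/N}^{-\ell}\jb\xi^{\kappa-s}\big|\omega_h(\xi)-|\xi|^\alpha\big|,\label{eq:e1}\\
\norm{e''_h}_{(N)}&\lesssim h^s+(Nh)^\ell h^{s-\kappa}.\label{eq:e2}
\end{align}
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:holder} and the identity $F(U_h)|_{\X_h}=F(u_h)$. The bound \eqref{eq:e1} is immediate, and the $L^2$ bound on $e''_h$ follows from \eqref{eq:alias}.

The spectrum of $e_h''$ lies in $|\xi|\lesssim1/h$. On the part where $|\xi|_\infty>\frac\pi{2h}$, the weight in $\norm\cdot_{(N)}$ is $O((Nh)^\ell h^{-\kappa})$. This gives the second term in \eqref{eq:e2}.

If $|\xi|_\infty\leq\frac\pi{2h}$, then $\widehat{e''_h}(\xi)$ is a sum of boundedly many values of $\widehat{F(U_h)}$, at points whose sup norm is at least $\frac{3\pi}{2h}$. Each factor of $F(U_h)$ has spectrum in $|\xi|_\infty\leq\frac\pi h$, so at least two factors must have frequency $\gtrsim1/h$. We estimate one of them in $H^s$ and all other factors in $\A^\kappa$. This part of $e_h''$ is then $O(h^{s+\kappa})$ in $L^2$, while the weight is $O(h^{-\kappa})$.
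\end{proof}

\subsection{Main argument}

Let $U$ and $U'$ be solutions, or interpolations of lattice solutions, that are bounded by $R$ in $H^s$. By \eqref{eq:tail}, for every $L\geq1$,
\begin{equation}\label{eq:upgrade}
\sup_{t\leq T}\norm{U-U'}_{H^s}\lesssim L^s\sup_{t\leq T}\norm{U-U'}_{L^2}+\tau_L(U(0))+\tau_L(U'(0)).
\end{equation}
Thus, if the data converge in $H^s$, convergence of the solutions in $L^2$ implies convergence in $H^s$.

\begin{proof}[End of the proof of Theorem \ref{thm:lwp}]
Apply Proposition \ref{prop:stab} with $e_j=0$ and let $N\to\infty$. This gives uniqueness and the Lipschitz bound in $L^2$. Continuity in $H^s$ follows from \eqref{eq:upgrade}.

It remains to prove existence for $h=0$. We solve \eqref{eq:disc} with the symbol $\omega_h=|\xi|^\alpha$ and the data $\hat f_h=\mathbf 1_{B_h}\hat f$. By Section \ref{sec:lwp}, these solutions are uniformly bounded on $[0,T(\rho)]$. Here $e'_h=0$, so Proposition \ref{prop:stab} and \eqref{eq:e2} give
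\[
\limsup_{h,h'\to0}\,\sup_{t\leq T}\norm{U_h-U_{h'}}_{L^2}\lesssim N^{-s}\qquad\text{for every }N .
\]
By \eqref{eq:upgrade}, $U_h$ converges in $C([0,T],H^s)$. The limit solves \eqref{eq:cont}, since $e_h''\to0$ in $C([0,T],L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1: Convergence.} Let $R=1+\sup_t\norm{u(t)}_{H^s}$. For small $h$, let $T_h$ be the largest time in $[0,T]$ such that $u_h$ exists and is bounded by $R$ in $H^s_h$ on $[0,T_h]$. On this interval, Proposition \ref{prop:stab} and Lemma \ref{lem:cons} give
\begin{equation}\label{eq:master}
\sup_{t\leq T_h}\norm{U_h-u}_{L^2}\lesssim\norm{\Sh f_h-f}_{L^2}+N^{-s}+\norm{e'_h}_{(N)}+h^s+(Nh)^\ell h^{s-\kappa}.
\end{equation}
Fix $N$. By (H1), the function in \eqref{eq:e1} is $O_N(\jb\xi^{\sigma-s-\ell})$. By (H2), it tends to zero locally uniformly. Hence $\norm{e'_h}_{(N)}\to0$ as $h\to0$. Letting $h\to0$ and then $N\to\infty$, we see that the left-hand side of \eqref{eq:master} tends to zero.

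By \eqref{eq:upgrade}, $\sup_{t\leq T_h}\norm{U_h-u}_{H^s}\to0$. In particular $\norm{u_h(T_h)}_{H^s}<R$ for small $h$, which forces $T_h=T$.

{\bf Step 2: The rate.} Assume (H3), and choose $\ell=\sigma+\mu$ and $N=h^{-\mu/\ell}$. Then $(Nh)^\ell=h^\sigma$, so the last two terms in \eqref{eq:master} are at most $h^s\leq N^{-s}$. By \eqref{eq:e1},
\[
\norm{e'_h}_{(N)}\lesssim h^\mu\sup_\xi\jb{\xi/N}^{-\ell}\jb\xi^{\ell-s}\lesssim h^\mu N^{\max\{\ell-s,0\}}=h^{\mu\min\{1,s/\ell\}}.
\]
The term $N^{-s}$ obeys the same bound, and \eqref{eq:rate} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Here $\mu=2-\alpha<1$ and $\sigma+\mu=2+\kappa$. The convergence and the upper bound follow from Theorem \ref{thm:main}, \eqref{eq:data} and \eqref{eq:ph}.

Let $s\geq2+\kappa$, and suppose that the error is $o(h^\mu)$ along a sequence $h\to0$. By \eqref{eq:ph}, $v=U_h-u$ is then $o(h^\mu)$ in $C([0,T],L^2)$. We have
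\[
v-v(0)=i^{-\beta}I^\beta\big(|D|^\alpha v+F(U_h)-F(u)+e''_h+e'_h\big).
\]
Restrict this identity to a bounded set of frequencies and divide by $h^\mu$. All terms tend to zero, except the one containing $e_h'$. By Lemma \ref{lem:w}, $h^{-\mu}\widehat{e'_h}\to\frac12w_0''(0)\xi^2\hat u$, and $w_0''(0)\neq0$. Hence $I^\beta(\xi^2\hat u)=0$. Since $I^\beta$ is injective, $f=0$.
\end{proof}

\section{Instability below $\beta=\frac12$}\label{sec:inst}

In this section we prove Theorem \ref{thm:inst}. Functions of the form $c+b(-1)^{x_1/h}$ are preserved by \eqref{eq:disc}. Let $1/\eps\sim h^{-\alpha}$ be the eigenvalue of $A_h$ on $(-1)^{x_1/h}$. In the time variable $\tau=\eps^{-1/\beta}t$, the equation becomes
\begin{equation}\label{eq:two}
i^\beta\pa_\tau^\beta b=b+\eps g,\qquad i^\beta\pa_\tau^\beta c=\eps(F(c)+q),\qquad b(0)=b_0,\quad c(0)=1,
\end{equation}
where
\[
g=\tfrac12\big(F(c+b)-F(c-b)\big),\qquad q=\tfrac12\big(F(c+b)+F(c-b)\big)-F(c).
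\]
For bounded $b$ and $c$ we have $|g|\lesssim|b|$ and $|q|\lesssim|b|^2$. Since $\beta<\frac12$, we can fix $\varsigma>0$ with $(2+2\varsigma)\beta<1$. We set
\[
b_0=\epsilon_h=\exp(-\eps^{-\varsigma}),\qquad T=\eps^{-2-2\varsigma}.
\]
Then $\eps T^\beta\to0$. In other words, $\tau=T$ corresponds to a time $t$ that tends to zero with $h$.

It suffices to show that $|b|$ reaches a small fixed value $\delta$ at some $\tau\leq T$, since $b$ is a nonconstant Fourier coefficient of $u_h$. As long as $|b|\leq\delta$ and $\tau\leq T$, the second equation gives $c=1+O(\eps T^\beta)$, so the solution can be continued. Assume, for a contradiction, that $|b|<\delta$ on $[0,T]$. Below, implicit constants are independent of $\delta$ and $\eps$, and $\eps$ is taken small in terms of $\delta$.

{\bf Step 1: The mean varies slowly.} We claim that
\begin{equation}\label{eq:cprime}
|c'|\lesssim\eps(\tau^{\beta-1}+\delta^2),\qquad |b'|\lesssim\varpi:=1+\tau^{\beta-1}.
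\end{equation}
Solutions of Volterra systems with kernel $\tau^{\beta-1}$ and a smooth nonlinearity are $C^1$ for $\tau>0$, with integrable derivative \cite{MF}. Iterating the differentiated equations shows that $b',c'=O(\tau^{\beta-1})$ as $\tau\to0$. Thus $D_b=\sup|b'|/\varpi$ and $D_c=\sup|c'|/\varpi$ are finite.

By Lemma \ref{lem:split} with $a=1$, we have $b=z+K_0b_0+\eps K_1*g$. It follows that $|z|\lesssim\delta$, and then $|z'|\lesssim\delta$ by \eqref{eq:z}. From \eqref{eq:dens} and \eqref{eq:K} we get $|K_0'|+|K_1|+|K_1|*\varpi\lesssim\varpi$. Since $(K_1*g)'=K_1g(0)+K_1*g'$, we obtain
\[
D_b\lesssim\delta+\eps(D_b+D_c).
\]
Next, $\Gamma(\beta)(I^\beta q)'=q(0)\tau^{\beta-1}+\int_0^\tau(\tau-\tau')^{\beta-1}q'(\tau')\,d\tau'$. When $\tau>2$, we integrate by parts on $[0,\tau-1]$. For all $\tau$ this gives
\[
|(I^\beta q)'|\lesssim\big(\sup|q|+\sup|q'|/\varpi\big)\varpi\lesssim\delta(\delta+D_b+D_c)\varpi .
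\]
Let $\Psi=\tau^{\beta-1}+\delta(\delta+D_b+D_c)\varpi$. The equation for $c$ yields $|c'|\lesssim\eps\Psi+\eps I^\beta|c'|$. Since $\eps I^\beta\Psi\lesssim\eps T^\beta\Psi=o(\Psi)$, we can absorb the last term and get $|c'|\lesssim\eps\Psi$. In particular $D_c\lesssim\eps(1+D_b+D_c)$. Therefore $D_b\lesssim\delta$ and $D_c\lesssim\eps$, and \eqref{eq:cprime} follows.

{\bf Step 2: An energy inequality.} Let $\Phi(u)=\pm\frac1{p+1}|u|^{p+1}$ and
\[
E=|b|^2+\eps\big(\Phi(c+b)+\Phi(c-b)-2\Phi(c)\big)\sim|b|^2 .
\]
By \eqref{eq:two},
\begin{equation}\label{eq:Eprime}
E'=2\re\big(i^\beta(I^{1-\beta}b')\,\overline{b'}\big)+2\eps\re(q\,\overline{c'}).
\end{equation}
Extend $b$ by the constant $b(T)$ for $\tau>T$. Put
\[
\gamma=\delta^2\eps^2,\qquad \zeta=\gamma+i\rho,\qquad J=[\tfrac12,\tfrac32],\qquad \mathcal B^2=\int_0^Te^{-2\gamma\tau}|b|^2\,d\tau>0 ,
\]
and write $\tilde\phi(\rho)=(2\pi)^{-1/2}\int_0^\infty e^{-\zeta\tau}\phi(\tau)\,d\tau$. The argument of $i^\beta\zeta^{\beta-1}$ lies in $(\beta\pi-\frac\pi2,\frac\pi2)$, and it is less than $\frac{\beta\pi}2$ when $\rho>0$. So its real part is positive, and is bounded below on $J$. Plancherel's identity gives
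\[
\re\int_0^Te^{-2\gamma\tau}\,i^\beta(I^{1-\beta}b')\,\overline{b'}\,d\tau=\int_\R\re(i^\beta\zeta^{\beta-1})\,|\widetilde{b'}|^2\,d\rho\gtrsim\norm{\widetilde{b'}}_{L^2(J)}^2 .
\]
Although $b'\notin L^2$, the identity is valid because $b'\in L^1$, $I^{1-\beta}b'$ is bounded, and the integrand on the Fourier side is nonnegative.

Multiply \eqref{eq:Eprime} by $e^{-2\gamma\tau}$, integrate over $[0,T]$, and use \eqref{eq:cprime}. We find
\[
b_0^2+\norm{\widetilde{b'}}_{L^2(J)}^2\lesssim\gamma\mathcal B^2+e^{-2\gamma T}+\eps^2\int_0^Te^{-2\gamma\tau}(\tau^{\beta-1}+\delta^2)|b|^2\,d\tau .
\]
Since $\gamma T=\delta^2\eps^{-2\varsigma}$, we have $e^{-2\gamma T}=o(b_0^2)$. The set where $\tau^{\beta-1}\geq\delta^2$ is an interval depending only on $\delta$. On it, Gronwall's inequality gives $|b|\leq C_\delta b_0$, so its contribution is also $o(b_0^2)$. Hence
\begin{equation}\label{eq:upper}
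b_0+\norm{\widetilde{b'}}_{L^2(J)}\lesssim\delta\eps\mathcal B .
\end{equation}

{\bf Step 3: The conjugate term contradicts \eqref{eq:upper}.} For $\tau>T$, define $g$ by $i^\beta I^{1-\beta}b'=b+\eps g$. By \eqref{eq:cprime}, $|b|+|g|\lesssim T/\eps$ for $\tau>T$. The norms of $b$ and $g$ in $L^2((T,\infty),e^{-2\gamma\tau}d\tau)$ are therefore $o(b_0)$, and so $o(\mathcal B)$. With $b_1=(2\pi)^{-1/2}b_0$, the equation for $b$ gives
\begin{equation}\label{eq:lap}
(i^\beta\zeta^\beta-1)\,\tilde b=i^\beta\zeta^{\beta-1}b_1+\eps\tilde g,\qquad (i^\beta\zeta^\beta-1)\,\widetilde{b'}=b_1+\eps\zeta\tilde g .
\end{equation}
For $\rho\notin-J$ we have $|i^\beta\zeta^\beta-1|\gtrsim1$. Also $\norm{\zeta^{\beta-1}}_{L^2(d\rho)}\sim\gamma^{\beta-1/2}$, and $b_0\lesssim\gamma^{1/2}\mathcal B$ by \eqref{eq:upper}. The first identity in \eqref{eq:lap} thus shows that
\[
\norm{\tilde b}_{L^2(\R\setminus(-J))}\lesssim(\gamma^\beta+\eps)\mathcal B=o(\mathcal B),\qquad\text{and hence}\qquad \norm{\tilde b}_{L^2(-J)}=(1+o(1))\mathcal B .
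\]
On $[0,T]$ we have
\[
g=\pm\big(\tfrac{p+1}2b+\tfrac{p-1}2\bar b\big)+O\big((\delta^2+\eps T^\beta)|b|\big),
\]
and the transform of $\bar b$ is $\overline{\tilde b(-\rho)}$. Consequently $\norm{\tilde g}_{L^2(J)}\geq\frac12\mathcal B$ for small $\delta$. The second identity in \eqref{eq:lap} and \eqref{eq:upper} now yield
\[
\tfrac12\eps\mathcal B\leq\eps\norm{\tilde g}_{L^2(J)}\lesssim b_0+\norm{\widetilde{b'}}_{L^2(J)}\lesssim\delta\eps\mathcal B .
\]
This is impossible if $\delta$ is small enough, and Theorem \ref{thm:inst} is proved.\qed

\section{The filtered model}\label{sec:filtered}

We now prove Theorem \ref{thm:filtered}. Its hypotheses give $\frac12<\beta<1$, $1<\sigma<3$ and $0<\frac{\sigma-1}2-\kappa<\frac12$. We work on $\R$ with the Shannon interpolants, and we take $T\leq1$.

\subsection{The filter}

Let $\varrho_h(\xi)=\cos^{1/2}(h\xi/2)\,\mathbf 1_{B_h}(\xi)$, and define
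\[
\widehat{Q_hG}(\xi)=\varrho_h(\xi)^3\sum_{k\in\Z}\hat G(\xi+\pi k/h).
\]
For $h=0$, we let $\varrho_0=1$ and let $Q_0$ and $\mathcal M_0$ be the identity. The operator $\Pi_hR_h$ is multiplication by $\frac12(1+(-1)^{x/h})$ followed by the multiplier $1+\cos h\xi$. Therefore
\[
\Sh\Pi_hR_h(G|_{h\Z})=\varrho_h(D)Q_hG .
\]

\begin{lem}\label{lem:Q}
For $\frac12<r<\frac32$, the operators $Q_h$ are uniformly bounded on $H^r$ and converge strongly to the identity.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, it suffices to bound $\jb\xi^{2r}\varrho_h(\xi)^6\sum_k\jb{\xi+\pi k/h}^{-2r}$ on $B_h$. The term $k=0$ is at most $1$. The terms with $|\xi+\pi k/h|\geq\frac\pi{2h}$ have a bounded sum, since $2r>1$. For a remaining term, $k=\pm1$ and $\varrho_h(\xi)^2\lesssim h|\eta|\lesssim1$, where $\eta=\xi+\pi k/h$. Its size is thus $O((h|\eta|)^{3-2r})=O(1)$.

If $\hat G$ has compact support, the term $k=0$ of $Q_hG$ converges to $G$, and the others are $O(h^{3/2-r})$ in $H^r$. Strong convergence follows by density.
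\end{proof}

\subsection{Linear estimates}

Let $P_N$, $N=1,2,4,\dots$, be smooth Littlewood--Paley projections with real even symbols, where $P_1$ covers the low frequencies. Let $X$ be the space of $u\in C([0,T],H^s)$ for which
\[
\norm u_X=\norm u_{L^\infty_TH^s}+\norm u_{L^4_xL^\infty_T}+\sup_NN^{s+\frac{\sigma-1}2}\norm{P_Nu}_{L^\infty_xL^2_T}<\infty .
\]
Let $\mathcal L_hg+\mathcal N_hG$ denote the solution of $i^\beta\pa_t^\beta v=\omega_h(D)v+\varrho_h(D)G$ with $v(0)=\varrho_h(D)g$.

\begin{prop}\label{prop:X}
There is $\varsigma>0$ such that, uniformly in $h\geq0$,
\[
\norm{\mathcal L_hg}_X\lesssim\norm g_{H^s},\qquad \norm{\mathcal N_hG}_X\lesssim T^\varsigma\norm G_{L^2_TH^{s+\kappa}}.
\]
Moreover, $\mathcal L_h\to\mathcal L_0$ and $\mathcal N_h\to\mathcal N_0$ strongly as $h\to0$.
\end{prop}

\begin{proof}
{\bf Step 1: Bounded frequencies.} For functions with spectrum in a fixed compact set, Bernstein's inequality gives $\norm u_X\lesssim\norm u_{L^2_xL^\infty_T}$. We use the series
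\[
\mathcal L_hg=\sum_{j\geq0}\frac{(i^{-\beta}t^\beta\omega_h(D))^j}{\Gamma(\beta j+1)}\varrho_h(D)g,\qquad \mathcal N_hG=\sum_{j\geq1}i^{-\beta j}\omega_h(D)^{j-1}I^{\beta j}\varrho_h(D)G,
\]
and the bound $\norm{I^{\beta j}G}_{L^2_xL^\infty_T}\lesssim T^{\beta-1/2}\Gamma(\beta j)^{-1}\norm G_{L^2_{T,x}}$. These prove the estimates for the piece $P_1$. They also prove convergence for inputs with compact spectrum. Strong convergence follows by density once the uniform bounds are known.

From now on $N\geq2$, so that $\omega_h\sim N^\alpha$ on the relevant frequencies. We apply Lemma \ref{lem:split} with $a=\omega_h(\xi)$, and write $\phi=\omega_h^{1/\beta}$.

{\bf Step 2: The oscillatory part.} By Lemma \ref{lem:w}, $|\phi'|\gtrsim|\xi|^{\sigma-1}\varrho_h^2$ on $B_h$. We change variables to $\phi(\xi)$ on each half of $B_h$ and use Plancherel's theorem in $t$, as in \cite{KPV91}. This gives
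\begin{equation}\label{eq:smooth}
\norm{e^{-it\phi(D)}\varrho_h(D)P_Ng}_{L^\infty_xL^2_T}\lesssim N^{-\frac{\sigma-1}2}\norm g_{L^2}.
\end{equation}

For the maximal function we must allow for an inflection point of $\phi$. Let $\varphi=w^{1/\beta}$. Near the origin, $\varphi''\sim\theta^{\sigma-2}$. We have $\beta\varphi''=\nu w^{\nu-1}w'^2+w^\nu w''$, so $\varphi''(\pi)<0$. At a zero of $\varphi''$ in $(0,\pi)$ we have $w''\leq0$, and therefore
\[
\beta\varphi'''=\nu(\nu-1)w^{\nu-2}w'^3+3\nu w^{\nu-1}w'w''+w^\nu w'''<0
\]
by Lemma \ref{lem:w}. It follows that, for $\xi\in B_h$ with $|\xi|\sim N$,
\[
N^2|\phi''|+N^3|\phi'''|\gtrsim N^\sigma,\qquad |\phi^{(j)}|\lesssim N^{\sigma-j}\quad(j\leq4).
\]
These bounds also hold for $h=0$. The region $|\xi|\sim N$ thus splits into $O(1)$ intervals, on each of which $|\phi''|\gtrsim N^{\sigma-2}$ or $|\phi'''|\gtrsim N^{\sigma-3}$.

Let $\mathcal G(t,x)$, $|t|\leq1$, be the kernel of $e^{-it\phi(D)}\mathbf 1_{B_h}(D)P_N^2$. If $|x|\gg|t|N^{\sigma-1}$, one integration by parts gives $|\mathcal G|\lesssim\min\{N,|x|^{-1}\}$. Otherwise $|x|\lesssim|t|N^{\sigma-1}\leq N^{\sigma-1}$, and van der Corput's lemma gives
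\[
|\mathcal G|\lesssim N(|t|N^\sigma)^{-1/3}\lesssim N(N|x|)^{-1/3}.
\]
Hence $\norm{\mathcal G}_{L^2_xL^\infty_t}\lesssim N^{1/2+\sigma/6}$. By a $TT^*$ argument and Young's inequality $L^2*L^{4/3}\subset L^4$,
\begin{equation}\label{eq:max}
\norm{e^{-it\phi(D)}\varrho_h(D)P_Ng}_{L^4_xL^\infty_T}\lesssim N^{\frac14+\frac\sigma{12}}\norm g_{L^2}.
\end{equation}

Since $\frac14+\frac\sigma{12}<\frac12<s$, the bounds \eqref{eq:smooth} and \eqref{eq:max} give the estimate for the oscillatory part of $\mathcal L_h$. Multiplication by $\mathbf 1_{t>\tau}$ does not increase any of the three norms. By Minkowski's inequality, the oscillatory part of $\mathcal N_hG$ is then bounded by $\norm G_{L^1_TH^{s+\kappa}}\leq T^{1/2}\norm G_{L^2_TH^{s+\kappa}}$.

{\bf Step 3: The memory part.} The $L^\infty_TH^s$ bounds follow from $|K_0|\lesssim1$ and $|K_1|\lesssim t^{\beta-1}\in L^2(0,T)$. For the other two norms, let $g$ and $G$ have spectrum in $B_h\cap\{|\xi|\sim N\}$. Put $y_0=K_0(t,\omega_h(D))g$ and $y_1=K_1(\cdot,\omega_h(D))*G$. We use Bernstein's inequality throughout. By \eqref{eq:K},
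\begin{align*}
\norm{y_0}_{L^\infty_xL^2_T}&\leq\norm{y_0}_{L^2_TL^\infty_x}\lesssim N^{\frac12-\frac\sigma2}\norm g_{L^2},\\
\norm{y_1}_{L^\infty_xL^2_T}&\lesssim N^{\frac12}\min\{T^\beta,N^{-\alpha}\}\norm G_{L^2_{T,x}}\leq T^{\beta-\beta/\alpha}N^{-\frac12}\norm G_{L^2_{T,x}}.
\end{align*}
Writing $K_j$ as a superposition of the exponentials $e^{-\lambda t}$ and using \eqref{eq:dens}, we also get
\begin{align*}
\norm{y_0}_{L^4_xL^\infty_T}&\leq\int_0^\infty\norm{k_0(\lambda,\omega_h(D))g}_{L^4}\,d\lambda\lesssim N^{\frac14}\norm g_{L^2},\\
\norm{y_1}_{L^4_xL^\infty_T}&\lesssim N^{\frac14}\norm G_{L^2_{T,x}}\int_0^\infty\min\{T,\lambda^{-1}\}^{\frac12}\lambda^{-\beta}\,d\lambda\lesssim T^{\beta-\frac12}N^{\frac14}\norm G_{L^2_{T,x}}.
\end{align*}
These bounds suffice, because $s>\frac14$ and $\frac{\sigma-1}2-\kappa<\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:filtered}}

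We first show that
\begin{equation}\label{eq:multi}
\norm{u_1\cdots u_p}_{L^2_TH^{s+\kappa}}\lesssim\prod_j\norm{u_j}_X .
\end{equation}
By telescoping, the product is the sum over $N$ and $j$ of the terms
\[
\Big(\prod_{i<j}P_{\leq N}u_i\Big)\,P_Nu_j\,\Big(\prod_{i>j}P_{\leq N/2}u_i\Big),
\]
each of which has spectrum in $|\xi|\lesssim N$. Estimate $P_Nu_j$ in $L^\infty_xL^2_T$, two other factors in $L^4_xL^\infty_T$, and the rest in $L^\infty_{T,x}$. Each term is then $O(N^{\kappa-\frac{\sigma-1}2}\prod_i\norm{u_i}_X)$ in $L^2_TH^{s+\kappa}$, and this is summable in $N$.

In terms of $U_h=\Sh u_h$, equation \eqref{eq:filtered} reads
\[
U_h=\mathcal L_hQ_h\mathcal M_{2h}f+\mathcal N_hQ_hF(U_h).
\]
For $h=0$ this is \eqref{eq:cont}. Both $s$ and $s+\kappa$ lie in $(\frac12,\frac32)$. By Lemma \ref{lem:Q}, Proposition \ref{prop:X} and \eqref{eq:multi}, there is $T=T(\norm f_{H^s})$ such that, for all $h\geq0$, the right-hand side is a contraction with constant $\frac12$ on a fixed ball of $X$.

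Let $u$ be the fixed point for $h=0$. Since $u\in X$, the norms $\norm{\jb D^{s_0+\kappa}u}_{L^\infty_xL^2_T}$ and $\norm u_{L^{2(p-1)}_xL^\infty_T}$ are finite. So $u$ belongs to the uniqueness class of \cite[Theorem 1.2]{G19} at regularity $s_0$, and it is the solution constructed there. The contraction property gives
\[
\tfrac12\norm{U_h-u}_X\leq\norm{(\mathcal L_hQ_h\mathcal M_{2h}-\mathcal L_0)f}_X+\norm{(\mathcal N_hQ_h-\mathcal N_0)F(u)}_X .
\]
Here $f\in H^s$ and $F(u)\in L^2_TH^{s+\kappa}$ do not depend on $h$. The right-hand side tends to zero by the strong convergence in Lemma \ref{lem:Q} and Proposition \ref{prop:X}. Finally, \eqref{eq:ph} allows us to replace $\Sh$ by $p_h$.\qed

\end{document}
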